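# Spin-wave potential and pinning in the non-reciprocal XY model with vision anisotropy

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the ordered state of the non-reciprocal XY model is pinned by the square lattice at low noise $T$. For reactive Langevin dynamics, the pinned direction has been identified with a minimum of the total coupling. We show that it is instead a minimum of the spanning-tree entropy of the lattice, weighted by the orientation-dependent couplings. For every smooth positive kernel, we prove that the spins follow the gradient flow of this potential and stay at its minima for a time that is stretched-exponential in $1/T$. The proof covers the infinite lattice. For the von Mises kernel we obtain the complete low-noise pinning diagram: the axes are selected for $\sigma\le\sigma_d\simeq0.843$, the diagonals for $\sigma\ge\sigma_a\simeq0.875$, and both are stable in between. This answers a question of Bandini, Jelic and Gambassi and reverses the total-coupling prediction at small $\sigma$. For the sinusoidal kernel of amplitude $\epsilon$, the potential is flat and we calculate the torque at order $T^2$. It starts at order $\epsilon^4$, whereas the global pinning coefficient used so far starts at order $\epsilon^2$.

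## I. Introduction

Flocks can order in two dimensions, where equilibrium systems with a continuous symmetry cannot [1]. Motion is not essential for this. Spins fixed on a lattice behave similarly if each one aligns preferentially with the neighbors in front of it [2–4]. The ordered state of these non-reciprocal XY models can be metastable against the nucleation of defects. While it lasts, its orientation is pinned along particular lattice directions [5,6].

Dopierala *et al.* [5] derived a pinning potential for a coupling that is the same on all four bonds of a spin. For general kernels they argued that the fourth angular harmonic selects the direction of weakest coupling. Popli *et al.* [6] studied pinning terms in the local equation of motion.

The most systematic analysis is that of Bandini, Jelic and Gambassi [7], who separated the torque into a reactive and a proactive part. Their rule is that the reactive dynamics minimizes the total coupling $K$ of a spin, while the complete dynamics maximizes it. They supported this rule by a mean-field argument and by pinning coefficients measured in simulations. They left open whether the reactive von Mises model switches from the diagonals to the axes at small anisotropy. For the sinusoidal kernel, they also found a relaxation rate ten times smaller than their global pinning coefficient.

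In this paper we calculate the pinning from the kernel alone. We prove the rule of Ref. [7] for the complete dynamics and replace it for the reactive one. The selection mechanism is a non-equilibrium form of order by disorder [8], and our spin-wave average extends that of Ref. [5]. Noise-induced drift along a manifold of equilibria is well understood for a fixed number of variables [9], but here the system may be infinite. We control it by combining the spin-wave expansion with a comparison principle.

Section II defines the model. Section III introduces the potential and states the pinning theorem. Section IV treats the individual kernels, Sec. V compares the results with published simulations, and Sec. VI concludes. The proofs are in Apps. A–C.

## II. Models

The spins occupy a periodic square lattice of $N=L^2$ sites, or the infinite lattice ($L=\infty$). We regard the angles $\phi_i$ as real numbers. Let $e\in\{\pm\hat x,\pm\hat y\}$ be a bond vector with polar angle $\vartheta_e$, and write $\nabla_e\phi_i=\phi_{i+e}-\phi_i$ and $g_e(\phi)=g(\phi-\vartheta_e)$. The dynamics is

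$$
d\phi_i=F_i\,dt+\sqrt{2T}\,dW_i,\qquad
F_i=\sum_e\big[g_e(\phi_i)\sin\nabla_e\phi_i+p\,g_e'(\phi_i)\cos\nabla_e\phi_i\big],
\tag{1}
$$

with independent Brownian motions $W_i$. The value $p=0$ gives the reactive dynamics. The value $p=1$ gives the complete dynamics, which includes the proactive term [7].

The kernel $g$ is smooth and $2\pi$-periodic. It is strictly positive, except possibly in Sec. IV C. Our examples are:

- the modulated kernel, $g(\psi)=1+\epsilon\cos4\psi$;
- the von Mises kernel, $g(\psi)=e^{\sigma\cos\psi}$;
- the sinusoidal kernel, $g(\psi)=1+\epsilon\cos\psi$.

The horizontal, vertical and total couplings of a spin are

$$
A_x=g_{\hat x}+g_{-\hat x},\qquad A_y=g_{\hat y}+g_{-\hat y},\qquad K=A_x+A_y .
$$

## III. Effective potential for the orientation

### A. Spin-wave average

For $p=1$, a uniform state $\phi_i=\phi$ experiences the torque $K'(\phi)$. For $p=0$ every uniform state is an equilibrium, and any torque must come from fluctuations.

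Around such a state, a spin wave $u$ of wave vector $k$ is damped at the rate

$$
\omega_k(\phi)=A_x(1-\cos k_x)+A_y(1-\cos k_y),
$$

and its mean square amplitude is $T/\omega_k$. The quadratic part of the torque is $\sum_e g_e'u_i\nabla_eu_i$. Its lattice average equals that of $-\frac12\sum_e g_e'(\nabla_eu_i)^2$. Averaging over the spin waves therefore gives the torque $-TU'(\phi)$, where

$$
U(\phi)=\int_{[-\pi,\pi]^2}\frac{d^2k}{(2\pi)^2}\,\ln\omega_k(\phi).
\tag{2}
$$

This is the spanning-tree entropy per site [10] of the square lattice with bond weights $A_x/2$ and $A_y/2$.

Its derivative is elementary. Integrating first over $k_y$ gives

$$
\int\frac{d^2k}{(2\pi)^2}\frac{A_x(1-\cos k_x)}{\omega_k}
=\frac2\pi\int_0^{\pi/2}\frac{\sqrt{A_x}\,\sin s\;ds}{\sqrt{A_x\sin^2s+A_y}}=\frac{2\chi}{\pi},
\qquad \chi=\arctan\sqrt{\frac{A_x}{A_y}} .
$$

Hence

$$
U'=\frac2\pi\left[\frac{A_x'}{A_x}\,\chi+\frac{A_y'}{A_y}\Big(\frac\pi2-\chi\Big)\right].
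\tag{3}
$$

### B. Pinning in the thermodynamic limit

The calculation above does not establish pinning. Spin waves grow without bound in two dimensions, and the vision bias makes them interact strongly at large scales. The following theorem shows that $U$ nevertheless governs the nonlinear dynamics.

**Theorem 1.** *Let $g>0$. Set $(V,\nu)=(U,T)$ for $p=0$ and $(V,\nu)=(-K,1)$ for $p=1$. Let $\Phi(s)$ solve $d\Phi/ds=-V'(\Phi)$, and suppose that it converges to a local minimum $\Phi_*$ of $V$ that is an isolated critical point.*

*For every $\delta>0$ there are $\eta,T_0>0$ with the following property. If $T<T_0$, $T^{-1/3}\le L\le\infty$, and the initial angles all lie within $\eta$ of $\Phi(0)$, then for every site $i$*

$$
\Pr\Big\{\sup_{0\le t\le t_*}|\phi_i(t)-\Phi(\nu t)|>\delta\Big\}\le\frac1{t_*},
\qquad t_*=\exp\big(T^{-1/100}\big).
\tag{4}
$$

The theorem describes both the transient and the quasi-stationary state. In the reactive case, every spin reaches a minimum of $U$ in a time of order $1/T$. It then stays there for longer than any power of $1/T$. The limiting flow relaxes at the rate $TU''(\Phi_*)$.

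The constant $T_0$ does not depend on $L$. We have not optimized the exponent $1/100$. An infinite lifetime is not expected in general, because defects can eventually nucleate [5,6].

### C. Relation to the total coupling

Equation (2) can be written as

$$
U=\ln K+f(\Delta),\qquad \Delta=\frac{A_x-A_y}{K},
\tag{5}
$$

where $f$ is even and strictly concave. Equation (3) gives $f(\Delta)=f(0)-\frac12(1-\frac2\pi)\Delta^2+O(\Delta^4)$.

The total-coupling rule retains only $\ln K$. The second term favors orientations for which the horizontal and vertical couplings are most unequal. Odd harmonics of $g$ drop out of both terms.

For $g=1+\sum_{n=1}^4c_n\cos n\psi$ with small $c_2^2$ and $c_4$, Eq. (5) becomes, to leading order,

$$
U\simeq\text{const}+\Big(c_4-\frac{\pi-2}{4\pi}\,c_2^2\Big)\cos4\phi .
\tag{6}
$$

The second harmonic is invisible in $K$, but it can outweigh the fourth.

## IV. Pinning for the individual kernels

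### A. Modulated coupling

Here $\Delta=0$, so $U=\ln(1+\epsilon\cos4\phi)+\text{const}$. This is the potential found in Ref. [5]. For $0<\epsilon<1$, Theorem 1 proves pinning along the diagonals for $p=0$ and along the axes for $p=1$.

### B. Von Mises coupling

Here $A_x=2\cosh(\sigma\cos\phi)$ and $A_y=2\cosh(\sigma\sin\phi)$. Since $\cosh\sqrt w$ is strictly convex in $w$, the coupling $K$ is largest on the axes and smallest on the diagonals for every $\sigma>0$. The complete dynamics thus always selects the axes. The reactive dynamics does not always select the diagonals.

**Theorem 2.** *Each of the equations*

$$
\frac{\coth x}{x}-\frac1{\sinh^2x}=\frac2\pi\quad\Big(x=\frac{\sigma_d}{\sqrt2}\Big),
\qquad
\Big(1+\frac{\tanh\sigma_a}{\sigma_a}\Big)\arctan\sqrt{\cosh\sigma_a}=\frac\pi2
\tag{7}
$$

*has exactly one positive solution, and $\sigma_d<\sigma_a$. The local minima of $U$ are:*

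1. *the four axes, if $0<\sigma\le\sigma_d$;*
2. *the four axes and the four diagonals, if $\sigma_d<\sigma<\sigma_a$;*
3. *the four diagonals, if $\sigma\ge\sigma_a$.*

The solutions are $\sigma_d\simeq0.843$ and $\sigma_a\simeq0.875$. Every other critical point of $U$ is a maximum. By Theorem 1, the listed minima are therefore the pinned states at low noise. The switch contemplated in Ref. [7] exists, and it is discontinuous, with a window of bistability. It occurs at $\sigma$ of order one.

Equation (6) explains the small-$\sigma$ regime. With $c_2\simeq\sigma^2/4$ and $c_4\simeq\sigma^4/192$,

$$
U=\text{const}-\frac{\pi-3}{96\pi}\,\sigma^4\cos4\phi+O(\sigma^6).
\tag{8}
$$

The axes win by a narrow margin, because $\pi>3$. The simplified kernel of Ref. [7] keeps only the orders $\sigma^0$, $\sigma^1$ and $\sigma^4$. It omits the $\sigma^2$ term, whose square enters Eq. (8) at order $\sigma^4$, and so it has the opposite preference at small $\sigma$.

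### C. Sinusoidal coupling

Here $A_x=A_y=2$. Both potentials are constant, and the torque first appears at order $T^2$.

Let $\langle\cdots\rangle=N^{-2}\sum_{k_1,k_2}$ run over triples of nonzero wave vectors with $k_1+k_2+k_3=0$ modulo $2\pi$. For $L=\infty$ it denotes the corresponding normalized integral. Write

$$
k_j=(x_j,y_j),\qquad \mathbf s_j=(\sin x_j,\sin y_j),\qquad \omega_j=4-2\cos x_j-2\cos y_j,
$$

and define

$$
\Omega=\sum_j\omega_j,\qquad \Pi=\prod_j\omega_j,\qquad
\mathbf a=\sum_j\mathbf s_j,\qquad
\mathbf b=(1+p)\,\Omega\,\mathbf a-\sum_j\omega_j\mathbf s_j .
$$

Finally, let $\mathbf n=(\cos\varphi,\sin\varphi)$ and $\mathbf n'=d\mathbf n/d\varphi$.

**Theorem 3.** *Let $3\le L\le\infty$ and start from the uniform state $\phi_i=\varphi$. For both dynamics and every $\epsilon$,*

$$
\mathcal T(\varphi):=\lim_{t\to\infty}\lim_{T\to0}\frac{\partial_t\mathbb E\phi_i}{T^2}
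=-2(1+p)\epsilon^2\left\langle\frac{\Omega\,(\mathbf n\cdot\mathbf a)(\mathbf n'\cdot\mathbf b)}{\Pi\,[\Omega^2+4\epsilon^2(\mathbf n\cdot\mathbf a)^2]}\right\rangle .
\tag{9}
$$

*The term of order $\epsilon^2$ vanishes, and*

$$
\mathcal T=-2(1+p)\,\mathcal J\,\epsilon^4\sin4\varphi+O(\epsilon^6),
\qquad
\mathcal J=\left\langle\frac{a_xb_x(a_x^2-3a_y^2)}{\Omega^3\,\Pi}\right\rangle .
\tag{10}
$$

*Let $r^{\rm glob}$ be minus the derivative of the mean torque under a rigid rotation of all spins, as in Ref. [7]. In the same limit, and for every $\varphi$,*

$$
\frac{r^{\rm glob}}{T^2}=2(1+p)\,\mathcal I\,\epsilon^2+O(\epsilon^4),
\qquad
\mathcal I=\left\langle\frac{a_xb_x}{\Omega\,\Pi}\right\rangle>0 .
\tag{11}
$$

The restoring rate at an axis is $r=-T^2\mathcal T'(0)\simeq8(1+p)\mathcal J\epsilon^4T^2$. Thus $r/r^{\rm glob}\to0$ as $\epsilon\to0$. Moreover, for small $\epsilon$ the coefficient $r^{\rm glob}$ is positive at *every* orientation, so its sign cannot distinguish axes from diagonals.

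The reason is that $r^{\rm glob}$ holds the fluctuations fixed while the spins rotate. In the actual dynamics the three-point correlations adapt to the new direction, and this cancels the entire term of order $\epsilon^2$.

The axes are favored at small $\epsilon$ if $\mathcal J>0$. Direct evaluation of the finite sums gives:

| | $L=3$ | $L=4$ | $L=6$ |
|---|---|---|---|
| $10^4\mathcal J$, $p=0$ | 4.85 | 4.31 | 3.35 |
| $10^4\mathcal J$, $p=1$ | 12.1 | 10.1 | 7.70 |

We have not proved that $\mathcal J>0$ for all $L$. Theorem 3 is also weaker than Theorem 1: it gives the leading low-noise torque, but no bound on the lifetime of a pinned state.

### D. Summary

The directions established by Theorems 1 and 2 are:

| Kernel | Reactive | Reactive + proactive |
|---|---|---|
| Modulated, $0<\epsilon<1$ | diagonals | axes |
| von Mises, $0<\sigma\le\sigma_d$ | axes | axes |
| von Mises, $\sigma_d<\sigma<\sigma_a$ | axes and diagonals | axes |
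| von Mises, $\sigma\ge\sigma_a$ | diagonals | axes |

## V. Comparison with published simulations

The reactive von Mises data tabulated in Ref. [7] were taken at $\sigma=1.5$, above $\sigma_a$, and show diagonal pinning. That work also reports axial pinning when the kernel is truncated at order $\sigma^3$. Equation (5) accounts for this whenever the truncated kernel is positive: $K$ is then constant and $\Delta\propto\cos2\phi$, so the minima of $U$ are on the axes.

For the reactive sinusoidal model, the $L=6$ sum is $\mathcal I\simeq0.0218$. At $\epsilon=1$ and $T=0.2$, the leading terms of Eqs. (10) and (11) then give $r^{\rm glob}\approx1.7\times10^{-3}$ and $r\approx1\times10^{-4}$. The first value is close to the $2.2\times10^{-3}$ measured in Ref. [7]. The second corresponds to a length $r^{-1/2}\approx100$, while the correlation length fitted in Ref. [5] is about 120. The ratio of the two rates is comparable to the factor of ten observed in Ref. [7] at $\epsilon=2$. These comparisons are only indicative, since they use a small lattice and leading orders in $T$ and $\epsilon$.

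## VI. Conclusions

At low noise, reactive pinning is governed by the spanning-tree entropy of Eq. (2). The total coupling is only one part of this potential, and it can predict the wrong direction. For the von Mises kernel it does so throughout $0<\sigma\le\sigma_d$, where the reactive and complete dynamics in fact select the same axes.

The thresholds in Eq. (7) are limits as $T\to0$. They may shift appreciably at finite noise, because of the near cancellation in Eq. (8). The hard vision cone and Glauber updates lie outside our assumptions. For the sinusoidal kernel, the sign of $\mathcal J$ at $L=\infty$ and an analogue of Theorem 1 remain open.

## Appendix A: Proof of Theorem 1

We write $\|\cdot\|$ for the maximum over sites and $C$ for constants that depend only on $g$. Until Sec. A3 we assume $T^{-1/3}\le L\le t_*^2$.

An event is called *very likely* if it fails with probability $O(t_*^{-n})$ for every $n$, uniformly in $L$ and in the reference angle $\varphi$. This property survives intersections over all sites and over $t_*^2$ time intervals.

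### 1. Evolution of a uniform state

**Lemma.** *Let $\tau=T^{-0.53}$ for $p=0$ and $\tau=T^{0.1}$ for $p=1$, and put $h=\nu\tau$. If $\phi_i(0)=\varphi$ for all $i$, then very likely*

$$
\sup_{t\le\tau}\|\phi(t)-\varphi\|=o(1),\qquad
\|\phi(\tau)-\varphi+hV'(\varphi)\|=o(h).
\tag{A1}
$$

*Both error bounds are deterministic and uniform in $\varphi$ and $L$.*

Put $v=\phi-\varphi$. For $p=1$, very likely $\sqrt{2T}\|W\|\le T^{0.49}$ on $[0,\tau]$. The drift is bounded, so $\|v\|\le C\tau$. Since $F_i=K'(\varphi)+O(\|v\|)$, we get $v_i(\tau)=\tau K'(\varphi)+O(\tau^2+T^{0.49})$, which is Eq. (A1).

For $p=0$ we proceed in three steps.

*Linear evolution.* Let $\mathcal L=\sum_eg_e(\varphi)\nabla_e$ and $P_t=e^{t\mathcal L}$. The operator $P_t$ is a product of four commuting convolutions with Poisson laws of means $tg_e$. A Poisson law is unimodal, so the $\ell^1$ norm of its discrete gradient is twice its maximum. For any field $z$, therefore,

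$$
\|P_tz\|\le\|z\|,\qquad \|\nabla_eP_tz\|\le C(1+t)^{-1/2}\|z\| .
\tag{A2}
$$

Let $du=\mathcal Lu\,dt+\sqrt{2T}\,dW$ with $u(0)=0$. For $t\le\tau$,

$$
\mathbb Eu_i(t)^2=\frac{2Tt}{N}+\frac TN\sum_{k\ne0}\frac{1-e^{-2\omega_kt}}{\omega_k}\le CT\ln\frac1T .
$$

Apply the Gaussian tail bound at integer times. Between integer times, use Gronwall's inequality and the tail bound for the supremum of a Brownian increment. It follows that very likely

$$
\sup_{t\le\tau}\|u(t)\|\le T^{0.49}.
\tag{A3}
$$

*Averaged torque.* Define

$$
Y_i=-\frac12\sum_eg_e'(\varphi)\int_0^\tau\big[P_{\tau-s}(\nabla_eu(s))^2\big]_i\,ds .
$$

In Fourier space,

$$
\mathbb EY_i=-\frac TN\sum_{k\ne0}\frac{\partial_\varphi\omega_k}{\omega_k}\int_0^\tau(1-e^{-2\omega_ks})\,ds=-T\tau\,[U'(\varphi)+o(1)].
$$

The last step holds because $\partial_\varphi\omega_k/\omega_k$ is bounded, is continuous away from $k=0$, and both $L$ and $\tau$ diverge.

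For any two sites,

$$
\big|\mathrm{Cov}(\nabla_eu_i(s),\nabla_eu_j(s'))\big|
\le\frac{CT}{N}\sum_{k\ne0}e^{-\omega_k|s-s'|}\le\frac{CT}{1+|s-s'|}.
$$

Wick's theorem then gives $\mathrm{Var}\,Y_i\le CT^2\tau=CT^{1.47}$. A centered quadratic functional of a Gaussian process exceeds $\lambda\ge2$ standard deviations with probability at most $e^{-c\lambda}$, where $c>0$ is universal [11]. Taking $\lambda=T^{-0.2}$ shows that very likely

$$
\|Y-\mathbb EY\|\le T^{1/2}.
\tag{A4}
$$

*Nonlinear terms.* Put $\rho=v-u$. Expand Eq. (1) and use the identity $2v_i\nabla_ev_i=\nabla_e(v^2)_i-(\nabla_ev_i)^2$. This gives

$$
\rho(t)=\int_0^tP_{t-s}\Big\{\frac12\sum_eg_e'(\varphi)\big[\nabla_e(v^2)-(\nabla_ev)^2\big]+O(\|v\|^3)\Big\}ds .
\tag{A5}
$$

Assume Eqs. (A3) and (A4), and stop at $\tau$ or at the first time $\|v\|=T^{0.44}$. By Eq. (A2),

$$
\|\nabla_e\rho\|\le C\sqrt\tau\,T^{0.88}=CT^{0.615}.
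$$

The terms of Eq. (A5) are then bounded as follows.

- The term $\nabla_e(v^2)$ contributes at most $CT^{0.615}$, again by Eq. (A2).
- The cubic remainder contributes at most $C\tau T^{1.32}=CT^{0.79}$.
- Replacing $(\nabla_ev)^2$ by $(\nabla_eu)^2$ costs at most $C\tau T^{0.49}T^{0.615}=CT^{0.575}$.
- The term $(\nabla_eu)^2$ contributes at most $C\tau T^{0.98}=CT^{0.45}$.

Hence $\|v\|\le CT^{0.45}<T^{0.44}$ for small $T$, and the evolution is not stopped before $\tau$. At that time $v=Y+O(T^{0.49})$. Since $h=T^{0.47}$, Eq. (A1) follows. ∎

### 2. Comparison and iteration

We now iterate the Lemma using monotonicity, in the manner of convergence proofs for monotone schemes [12].

Choose $d_0>0$ such that $g(\psi)\cos d-p\,g'(\psi)\sin d>0$ for all $\psi$ and all $|d|\le2d_0$. Let $\zeta$ be smooth and nondecreasing, with $|\zeta|\le2d_0$ and $\zeta(d)=d$ for $|d|\le d_0$. Modify Eq. (1) by replacing $\nabla_e\phi_i$ with $\zeta(\nabla_e\phi_i)$. The Lemma is unaffected, because the gradients in it are $o(1)$.

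The modified drift satisfies $\partial F_i/\partial\phi_j\ge0$ for $j\ne i$. The difference of two solutions with the same noise therefore obeys a linear differential equation with nonnegative off-diagonal coefficients. Consequently, solutions that are initially ordered site by site remain ordered.

Define the deterministic sequences

$$
\varphi_0^\pm=\Phi(0)\pm\eta,\qquad
\varphi_{n+1}^\pm=\varphi_n^\pm-hV'(\varphi_n^\pm)\pm h\eta .
\tag{A6}
$$

At each time $n\tau\le t_*$, start two auxiliary solutions from the uniform states $\varphi_n^\pm$, driven by the same noise as $\phi$. Very likely, all of them satisfy Eq. (A1), with the error $o(h)$ smaller than $h\eta$. Induction and order preservation then give

$$
\varphi_n^-\le\phi_i(n\tau)\le\varphi_n^+\quad\text{for all } i .
$$

The same bounds hold up to $o(1)$ throughout $[n\tau,(n+1)\tau]$.

It remains to control Eq. (A6). We may assume $\delta<d_0$. Choose $0<\delta'<\delta/8$ with $V'(\Phi_*+\delta')>0>V'(\Phi_*-\delta')$. Choose $s_0$ such that $|\Phi(s)-\Phi_*|<\delta'/2$ for $s\ge s_0$.

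For small $\eta$ and $h$, Gronwall's inequality gives $|\varphi_n^\pm-\Phi(nh)|<\delta'/2$ as long as $nh\le s_0+1$. The sequences thus enter $[\Phi_*-\delta',\Phi_*+\delta']$. They cannot leave it, because the maps in Eq. (A6) are increasing and move both endpoints inward.

Hence, very likely, $\|\phi(t)-\Phi(\nu t)\|\le\delta/2$ for all $t\le t_*$. On this event every bond difference is smaller than $d_0$, so the modified and original solutions coincide. This proves Eq. (4) for $L\le t_*^2$, with $\delta/2$ in place of $\delta$.

### 3. Larger lattices

Let $L>t_*^2$, including $L=\infty$. Take a box of side $\lfloor t_*^2\rfloor$ centered at $i$. Compare the true solution with the periodic solution on this box that has the same initial angles and noise.

The drift is bounded, so their difference $D_j(t)$ is at most $Ct$ everywhere in the box. At interior sites,

$$
|D_j(t)|\le C\int_0^t\max_{|l-j|\le1}|D_l(s)|\,ds .
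$$

Iterating $R=\lfloor t_*^2/3\rfloor$ times gives $|D_i(t)|\le(Ct_*)^{R+1}/R!$ for $t\le t_*$. This is less than $\delta/2$ for small $T$, which completes the proof. ∎

## Appendix B: Proof of Theorem 2

By symmetry it suffices to consider $0<\phi<\pi/4$. Define

$$
\mu(w)=\ln\cosh\sqrt w,\qquad
\Gamma(w)=\ln(\sqrt w\coth\sqrt w),\qquad
w_\pm=\frac{\sigma^2}{2}\pm d,\qquad d=\frac{\sigma^2}{2}\cos2\phi .
$$

Then $\tan\chi=e^\ell$ with $2\ell=\mu(w_+)-\mu(w_-)$, and Eq. (3) reads

$$
U'=\frac{\sigma^2\sin2\phi}{\pi}\Big[e^{-\Gamma(w_-)}\Big(\frac\pi2-\chi\Big)-e^{-\Gamma(w_+)}\chi\Big].
\tag{B1}
$$

Put $\Psi(\ell)=\ln[\chi/(\frac\pi2-\chi)]$ and $\gamma=\Gamma'/\mu'$. The sign of $U'$ is that of

$$
Q=\frac{\int_{w_-}^{w_+}\gamma\,\mu'\,dw}{\int_{w_-}^{w_+}\mu'\,dw}-\frac{\Psi(\ell)}{2\ell}.
\tag{B2}
$$

*Auxiliary functions.* The partial-fraction expansions of $\tanh$ and $\coth$ give

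$$
\mu'=\sum_{n\ge0}\frac1{w+\pi^2(n+\frac12)^2},\qquad
\gamma=\frac{\coth\sqrt w}{\sqrt w}-\frac1{\sinh^2\sqrt w}=\sum_{n\ge1}\frac{4\pi^2n^2}{(w+\pi^2n^2)^2}.
$$

Thus $\mu'$ decreases from $1/2$. The function $\gamma$ is strictly convex and decreases from $2/3$ to $0$.

With $\theta=2\chi-\pi/2$ we have $d\theta/d\ell=\cos\theta$ and

$$
\Psi'(\ell)=\frac{\pi\cos\theta}{\pi^2/4-\theta^2}=\frac4\pi\prod_{n\ge1}\Big[1-\frac{\theta^2}{\pi^2(n+\frac12)^2}\Big].
$$

So $\Psi(0)=0$, $\Psi$ is concave, and $\Psi'$ decreases from $4/\pi$ to $1$. Logarithmic differentiation, together with $\theta\cos\theta\le\theta(\frac\pi2-\theta)\le\pi^2/16$, gives

$$
|\Psi''|\le\frac4\pi\sum_{n\ge1}\frac{2\theta\cos\theta}{\pi^2n(n+1)}\le\frac1{2\pi}.
\tag{B3}
$$

*Monotonicity in $\phi$.* Let the subscripts $\pm$ denote evaluation at $\sigma^2/2\pm z$. The first term of Eq. (B2) is the average over $0<z<d$, with weight $\mu'_++\mu'_-$, of

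$$
\frac{\gamma_++\gamma_-}{2}+\frac{\gamma_--\gamma_+}{2}\cdot\frac{\mu'_--\mu'_+}{\mu'_-+\mu'_+}.
$$

The first summand increases strictly with $z$ by convexity. The second is a product of nonnegative increasing functions. The average therefore increases strictly with $d$.

Also, $\ell$ increases with $d$, and $\Psi(\ell)/\ell$ decreases with $\ell$ by concavity. Hence $Q$ is strictly decreasing in $\phi$. It remains to find its signs at the two endpoints.

*The diagonal.* Here $Q=\gamma(\sigma^2/2)-2/\pi$. This decreases strictly with $\sigma$, from $2/3-2/\pi>0$ to $-2/\pi$. Its unique zero is $\sigma_d$.

*The axis.* Here $Q$ has the sign of $G(\sigma^2)$, where $G(w)=\Gamma(w)-\Psi(\mu(w)/2)$. We have $G(0)=0$ and $G'=\mu'E$, with

$$
E=\gamma-\tfrac12\Psi'(\mu/2),\qquad E(0)=\frac23-\frac2\pi>0 .
$$

For $w\le\pi^2/2$, the $n=1$ term of $\gamma$ and Eq. (B3) give

$$
E'\le-\frac{64}{27\pi^4}+\frac1{16\pi}<0 .
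$$

For $w\ge\pi^2/2$ we have $\gamma\le\frac4{\pi^2}\big(\frac49+\frac{\pi^2}6-1\big)<0.45$, so $E<-0.05$. Thus $G$ first increases and then decreases to $-\infty$. It has a unique positive zero $\sigma_a^2$, and Eq. (B1) at $w_-=0$ turns this condition into the second of Eqs. (7).

Since $Q$ is larger on the axis than on the diagonal, $\sigma_a>\sigma_d$. On $(0,\pi/4)$, the derivative $U'$ is therefore positive for $\sigma\le\sigma_d$ and negative for $\sigma\ge\sigma_a$. In between, it changes sign once, from positive to negative. ∎

## Appendix C: Proof of Theorem 3

### 1. Mean torque

Consider a bond $(i,i+e)$ with $e\in\{\hat x,\hat y\}$. Put $d=\nabla_e\phi_i$ and $\bar\phi=(\phi_i+\phi_{i+e})/2$. The torques that the bond exerts on its two ends add up to

$$
2\epsilon\cos(\bar\phi-\vartheta_e)\Big[\cos\frac d2\,\sin d+p\sin\frac d2\,\cos d\Big].
$$

Subtract the lattice gradient $(2+p)\epsilon\nabla_e\sin(\phi_i-\vartheta_e)$, whose mean vanishes by translation invariance. This gives the exact identity

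$$
\partial_t\mathbb E\phi_i=-4(1+p)\epsilon\sum_{e=\hat x,\hat y}\mathbb E\Big[\cos(\bar\phi-\vartheta_e)\sin^3\frac d2\Big].
\tag{C1}
$$

At fixed $t$, Taylor's formula and Gronwall's inequality give $v=\phi-\varphi=\sqrt T\,u+Tw+O(T^{3/2})$ in every moment, uniformly in $L$. Here $u$ is the Gaussian solution of the linearized equation, and $w$ is driven by the quadratic part of the torque evaluated on $u$.

Since $\mathbb E[(u_i+u_{i+e})\nabla_eu_i]=0$, Wick's theorem shows that the quartic term in Eq. (C1) vanishes at order $T^2$. Therefore

$$
\partial_t\mathbb E\phi_i=-\frac{(1+p)\epsilon}{2}\sum_{e=\hat x,\hat y}(\mathbf n\cdot e)\,\mathbb E(\nabla_ev_i)^3+O(T^{5/2}).
\tag{C2}
$$

### 2. Three-point function

Write $v_i=\sum_kv_ke^{ik\cdot\mathbf r_i}$. The linear damping of mode $k$ is $\omega_k-2i\epsilon\,\mathbf n\cdot\mathbf s_k$ for both dynamics. The quadratic torque is

$$
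\epsilon\sum_e(\mathbf n'\cdot e)\Big[v_i\nabla_ev_i-\frac p2(\nabla_ev_i)^2\Big].
$$

Its symmetrized Fourier vertex is $i\epsilon\,\mathbf n'\cdot[(1+p)(\mathbf s_k+\mathbf s_l)-p\,\mathbf s_{k+l}]$.

Let $T^2B/N^2$ be the leading term of $\mathbb E[v_{k_1}v_{k_2}v_{k_3}]$. Wick's theorem gives

$$
\partial_tB=-(\Omega-2i\epsilon\,\mathbf n\cdot\mathbf a)B
-2i\epsilon\sum_{\rm cyc}\mathbf n'\cdot[(1+p)\mathbf a-\mathbf s_1]\,\frac{(1-e^{-2\omega_2t})(1-e^{-2\omega_3t})}{\omega_2\omega_3},
$$

with $B(0)=0$. Hence, as $t\to\infty$,

$$
B\to\frac{-2i\epsilon\,\mathbf n'\cdot\mathbf b}{\Pi\,(\Omega-2i\epsilon\,\mathbf n\cdot\mathbf a)} .
\tag{C3}
$$

Since $\prod_j(e^{ik_j\cdot e}-1)=2i\,\mathbf a\cdot e$, the leading term of $\mathbb E(\nabla_ev_i)^3$ is $T^2\langle2i(\mathbf a\cdot e)B\rangle$. Zero modes do not contribute, because $\mathbf a$ vanishes if any $k_j=0$. Substituting into Eq. (C2) and symmetrizing under $k_j\to-k_j$ gives Eq. (9).

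For $L=\infty$, take $k_j\in[-\pi,\pi]^2$. Then

$$
|\mathbf a|\le C|k_1||k_2||k_3|,\qquad |(1+p)\mathbf a-\mathbf s_1|\le C(|k_2|+|k_3|).
$$

Both $|\mathbf aB|/|\epsilon|$, uniformly in $t$, and $|\mathbf a||\mathbf b|/(\Omega\Pi)$ are thus bounded by $C\sum_{\rm cyc}(|k_2||k_3|)^{-1}$. This is integrable, which justifies the limit $t\to\infty$. It also justifies the expansion in $\epsilon$, since $|\mathbf a|\le C\Omega$.

### 3. Expansion in $\epsilon$

The reflections of the square and the exchange $x\leftrightarrow y$ give $\langle a_\alpha b_\beta/(\Omega\Pi)\rangle=\mathcal I\delta_{\alpha\beta}$. The $\epsilon^2$ term of Eq. (9) is therefore proportional to $\mathbf n\cdot\mathbf n'=0$. The same symmetries give

$$
\left\langle\frac{(\mathbf n\cdot\mathbf a)^3(\mathbf n'\cdot\mathbf b)}{\Omega^3\Pi}\right\rangle=-\frac{\mathcal J}{4}\sin4\varphi ,
$$

which proves Eq. (10).

A rigid rotation acts only on the cosine in Eq. (C1). Its derivative replaces $\mathbf n\cdot\mathbf a$ by $\mathbf n'\cdot\mathbf a$ in the numerator of Eq. (9). Since $\mathbf n'\cdot\mathbf n'=1$, this gives the expansion in Eq. (11).

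### 4. Positivity of $\mathcal I$

Put $\alpha_j=2-2\cos x_j$, $\beta_j=2-2\cos y_j$ and $q_j=a_x\sin x_j$. The constraint $x_1+x_2+x_3=0$ implies

$$
a_x^2=\sum_jq_j=\tfrac14\alpha_1\alpha_2\alpha_3,\qquad
q_j=\tfrac14\alpha_j\Big(\sum_l\alpha_l-2\alpha_j\Big),\qquad
\sum_j\alpha_jq_j=a_x^2\Big(\sum_l\alpha_l-6\Big).
$$

Consequently,

$$
a_xb_x=(6+p\,\Omega)\,a_x^2+\sum_j\beta_j(a_x^2-q_j).
\tag{C4}
$$

Fix the $x_j$ with $a_x\neq0$, labeled so that $\alpha_1\le\alpha_2\le\alpha_3$. Then $q_1,q_2\ge0$. Average over the six permutations of the $y_j$ with weight $1/\Pi$, noting that $\Omega$ is unchanged.

Exchanging $\beta_1$ and $\beta_2$ changes $\Pi$ by $\omega_3(\alpha_1-\alpha_2)(\beta_1-\beta_2)$, and similarly for the other pairs. Pairings in the same order thus carry the larger weight, so the averages satisfy $\bar\beta_1\le\bar\beta_2\le\bar\beta_3$.

It follows that $\sum_jq_j\bar\beta_j$ is at most $a_x^2\bar\beta_3$ if $q_3\ge0$, and at most $a_x^2\bar\beta_2$ otherwise. In both cases the last sum in Eq. (C4) has a nonnegative average. Hence $\mathcal I\ge6\langle a_x^2/(\Omega\Pi)\rangle>0$. ∎

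Equation (C4) also makes the tabulated sums short. For $L=3$, only $\alpha=(3,3,3)$ has $a_x\ne0$, and

$$
\mathcal J=\frac98\Big(\frac23+p\Big)\Big(\frac1{2187}+\frac1{4050}-\frac1{17496}\Big).
$$

For $L=4$, only the permutations of $\alpha=(2,2,4)$ contribute. For $L=6$ and $p=0$, the classes $\alpha=(1,1,3)$, $(1,3,4)$ and $(3,3,3)$ contribute $0.0516$, $0.2682$ and $0.1143$ to $L^4\mathcal J$, respectively.
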